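\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,geometry,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\avd}{\bar{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pc}{p_{\mathrm{crit}}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title[Percolation on random graphs with given degrees]{A short proof of the percolation dichotomy for random graphs with a fixed degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fountoulakis, Joos and Perarnau showed that, for random graphs with given degrees and bounded average degree, the tail of the degree sequence decides whether bond percolation has a positive threshold. We give a short, self-contained proof of their theorem, and of the two stronger results from which they derive it. Heavy tails are handled by a first moment estimate: a switching reduces the count of pairs of edges in different components to a count of bridges, and bridges form a forest. The rest of the proof only explores vertices of bounded degree.
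\medskip

\noindent
\texttt{keywords}: random graphs with given degrees, bond percolation, giant component, switching

\noindent
\emph{2020 AMS Subj. Class.}: 05C80, 60K35
\end{abstract}

\maketitle

\section{Introduction}

Prescribing the degrees is one of the basic ways to make a random graph inhomogeneous. Let $\cD=(d_1,\dots,d_n)$ be the degree sequence of some simple graph on $V=\{1,\dots,n\}$. As in~\cite{FJP}, all degrees are assumed to be positive. Let $G^\cD$ be a uniformly random simple graph with these degrees. Given $G^\cD$, declare each edge \emph{open} with probability $p$ and \emph{closed} otherwise, independently, and let $G^\cD_p$ be the spanning subgraph of open edges. We ask whether the order $L_1(G^\cD_p)$ of its largest component is linear in $n$.

For $p=1$, Molloy and Reed~\cite{MR} answered this question under regularity conditions on $\cD$, and Joos, Perarnau, Rautenbach and Reed~\cite{JPRR} answered it in general. The threshold in $p$ was found by Goerdt~\cite{Goe} for regular graphs, and by Fountoulakis~\cite{Fou}, Janson~\cite{Jan}, and Bollob\'as and Riordan~\cite{BR} for wider classes of convergent degree sequences. These percolation results need the vertices of unbounded degree to meet only $o(n)$ edges. Fountoulakis, Joos and Perarnau~\cite{FJP} removed this restriction for sequences of bounded average degree. The purpose of this paper is to give a simpler proof of their results.

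For $S\subseteq V$ let $\vol(S):=\sum_{v\in S}d_v$. For an integer $c\geq 0$ put
\[
W(c):=\{v: d_v\geq c\},\qquad Q(c):=\sum_{v\notin W(c)}d_v(d_v-1),\qquad
\nu(c,\cD):=\max\left\{\frac{Q(c)}{\vol(V\sm W(c))},1\right\},
\]
where $0/0=1$. The tail of $\cD$ is measured by the two conditions
\[
A_1(x,c):\quad \vol(W(c))\leq \frac{xn}{c},
\qquad\qquad
A_2(x,c_1,c_2):\quad \sum_{v\in W(c_1)\sm W(c_2)}d_v^2\leq \frac{xn}{4}.
\]

Now let $\fD=(\cD_n)_{n\geq 2}$, where $\cD_n$ has length $n$. Following~\cite{FJP}, we call $\fD$ \emph{strongly uniformly integrable} if, for each $\eps>0$ and each sufficiently large $c$, condition $A_1(\eps,c)$ holds for all large $n$. It \emph{robustly fails} strong uniform integrability if there is a function $f$ tending to infinity such that, for each sufficiently large $c$, condition $A_1(f(c),c)$ fails for all large $n$. The main theorem of~\cite{FJP} reads as follows.

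\begin{theorem}\label{thm:seq}
Fix $\avd\geq 1$ and a sequence $\fD=(\cD_n)_{n\geq2}$ of degree sequences with average degree at most $\avd$. Assume that $\nu_c:=\lim_{n\to\infty}\nu(c,\cD_n)$ exists for each $c\geq 1$, and let $d:=\sup_c\nu_c$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Let $\fD$ be strongly uniformly integrable and let $d<\infty$. Then for each $\eps>0$ there is $\rho=\rho(\eps)>0$ such that
\begin{itemize}
\item[-] $L_1(G_p^{\cD_n})/n\to 0$ in probability when $0\leq p\leq(1-\eps)/d$;
\item[-] $\Pro[L_1(G_p^{\cD_n})>\rho n]\to 1$ when $(1+\eps)/d\leq p\leq 1$.
\end{itemize}
\item Let $d=\infty$, or let $\fD$ robustly fail strong uniform integrability. Then for any $p,\delta\in(0,1)$ there is $\rho>0$ such that $\Pro[L_1(G_p^{\cD_n})>\rho n]\geq 1-\delta$ for all large $n$.
\end{enumerate}
\end{theorem}

Behind Theorem~\ref{thm:seq} are two stronger statements about a single degree sequence, Theorems~2 and~3 of~\cite{FJP}. We prove these as well. The first concerns thin tails.

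\begin{theorem}\label{thm:thres}
Let $\eps,\gamma\in(0,1)$ and $c_1,c_2\in\N$. There are positive constants $\rho=\rho(\eps,c_1)$ and $\eta=\eta(\gamma,\eps,c_1)$ such that the following hold, uniformly over all $\cD$ satisfying $A_1(\eta,c_2)$, with $\pc:=1/\nu(c_2,\cD)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $0\leq p\leq(1-\eps)\pc$ we have $\Pro[L_1(G^\cD_p)>\gamma n]\leq e^{-\Omega(n)}$.
\item For $(1+\eps)\pc\leq p\leq 1$ we have $\Pro[L_1(G^\cD_p)>\rho n]\geq 1-e^{-\Omega(n)}$, provided that $A_2(\eps,c_1,c_2)$ also holds.
\end{enumerate}
\end{theorem}

The version in~\cite{FJP} is slightly weaker: it assumes a bound on the average degree, and its error probabilities are $o(1)$. The second statement concerns heavy tails.

\begin{theorem}\label{thm:rob}
Given $p,\delta\in(0,1)$ and $\avd\geq 1$, there are $K,c_0\in\N$ with the following property. For each $c\geq c_0$ there is $\rho>0$ such that
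\[
\Pro[L_1(G^\cD_p)>\rho n]\geq 1-\delta
\]
whenever $n$ is large enough, $\cD$ has average degree at most $\avd$, and at least one of $A_1(K,c)$ and $A_2(K,0,c)$ fails.
\end{theorem}

\subsection{Approach to the proofs}

Vertices of large degree obstruct switching arguments, because an edge that a switch would create may already be present. We avoid this problem by switching two open edges that lie in \emph{different components} of $G^\cD_p$, and closing the two new edges. Call an edge of $G^\cD$ a \emph{link} if it joins different components of $G^\cD_p$. If the switch is blocked, then it is blocked by a link. If it is not blocked, then it creates a link. But links are rare: opening a link turns it into a bridge, and the bridges of a graph form a forest.

It follows that when $A_1(K,c)$ fails, either most open edges at $W(c)$ are likely to lie in one component, or some vertex has linear degree. In the remaining cases the vertices whose degree exceeds a suitable constant meet few edges. We reveal these edges first and then explore the rest, one half-edge at a time. The resulting random walk has bounded steps, and Azuma's inequality applies to it at a fixed time.

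\subsection{Comparison to previous proofs}

The argument of~\cite{FJP} is the only earlier proof of the full theorems that we know. It has three main parts: a stability result for a parameter of the ordered degree sequence under vertex deletion, an exploration with degrees up to $n^{1/4}$ that tracks back edges and several stopping times, and a case analysis of the vertices of degree above $\log^2n$, $n^{1/3}$ and $n^{4/5}$. Here the first part is not needed, the second is needed only for bounded degrees, and the third is replaced by two one-step switchings (Lemmas~\ref{lem:pairs} and~\ref{lem:cross}). The only results we use without proof are the inequalities of Markov, Chebyshev and Azuma.

Several ideas come from earlier work. The exploration is of the kind used in~\cite{MR}, on the pairings of Bollob\'as~\cite{Bol}. Starting it from the neighbourhood of the high degree vertices is taken from~\cite{FJP}, as are the separate treatment of a vertex of linear degree and the use of switchings to find neighbours of low degree. Lemma~\ref{lem:uniform} is a switching estimate of a standard type; compare~\cite{ARY,JPRR}.

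The step that appears to be new is Lemma~\ref{lem:pairs}. Its closest precedents are the bound in~\cite{JPRR} on the number of switches that disconnect a component, and the work of Lichev, Mitsche and Perarnau~\cite{LMP} on dense sequences. They switch open edges to find one dominant component when the vertices of high degree are linear in number or carry almost all of the total degree. Our bound on links is a weighted variant of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT}. Alon, Benjamini and Stacey~\cite{ABS} count pivotal edges in a related way to prove uniqueness of the giant component in expanders.

\medskip
\noindent\textbf{Structure of the paper:} Section~\ref{sec:not} fixes notation. Section~\ref{sec:props} states three propositions, from which Theorems~\ref{thm:thres} and~\ref{thm:rob} are deduced in Sections~\ref{sec:thres} and~\ref{sec:rob}. The propositions are proved in Sections~\ref{sec:explo} and~\ref{sec:heavy}, and Theorem~\ref{thm:seq} in Section~\ref{sec:seq}. Section~\ref{sec:remarks} contains two remarks.

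\section{Notation and tools}\label{sec:not}

We abbreviate $G:=G^\cD$ and $L_1:=L_1(G_p)$. Let $\Delta$ be the maximum degree and let $M:=\vol(V)$, so that $M\geq n$. If $M\leq\avd n$ and $c\geq 2\avd$, then $|W(c)|\leq n/2$, and therefore
\begin{equation}\label{eq:low}
\vol(V\sm W(c))\geq n/2.
\end{equation}
We write $N(S)$ for the set of vertices outside $S$ with a $G$-neighbour in $S$. Asymptotic notation refers to $n\to\infty$. Implied constants, and the meaning of ``$n$ large'', depend only on the constants fixed in the statement at hand.

Let $u,x,v,y$ be distinct vertices with $ux,vy\in E(G)$. The \emph{switch} on $(u,x,v,y)$ replaces $ux,vy$ by $uv,xy$. It is \emph{valid} if $uv,xy\notin E(G)$, and then it yields another simple graph with degree sequence $\cD$.

By Chebyshev's inequality,
\begin{equation}\label{eq:bin}
\Pro[\operatorname{Bin}(k,p)\leq kp/2]\leq 4/(kp).
\end{equation}
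We use Azuma's inequality (see~\cite[Section~2.4]{JLR}) in the following form.

\begin{lemma}\label{lem:azuma}
Let $Y_1,\dots,Y_T$ be adapted to a filtration $(\cF_t)_{t\geq0}$, with $|Y_t|\leq b$ and $\Exp[Y_t\mid\cF_{t-1}]\leq\mu$ for all $t$. Then, for each $a>0$,
\[
\Pro[Y_1+\dots+Y_T\geq(\mu+a)T]\leq e^{-a^2T/(8b^2)}.
\]
\end{lemma}

\section{Three propositions}\label{sec:props}

The first two propositions compare $pQ(c)$ with $M$. Their bounds are uniform in $\cD$ and $p\in[0,1]$.

\begin{proposition}\label{prop:sub}
Fix $\eps,\gamma\in(0,1)$ and $c\in\N$. If $pQ(c)\leq(1-\eps)M$ and $A_1(\eps^2\gamma/30,c)$ holds, then $L_1\leq\gamma n$ with probability at least $1-e^{-\Omega(n)}$.
\end{proposition}

\begin{proposition}\label{prop:super}
Fix $\eps\in(0,1]$ and $c,C\in\N$. If $pQ(c)\geq(1+\eps)M$ and $\vol(W(C))\leq \eps n/(24c^2)$, then $L_1>\eps^2n/(72c^3)$ with probability at least $1-e^{-\Omega(n)}$.
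\end{proposition}

The third covers every sparse sequence for which $A_1$ fails.

\begin{proposition}\label{prop:heavy}
Given $p,\delta\in(0,1)$ and $\avd\geq1$, there is $K\in\N$ such that the following holds for each integer $c\geq2\avd$ and all large $n$. If $M\leq\avd n$ and $A_1(K,c)$ fails, then $L_1>n/c^2$ with probability at least $1-\delta$.
\end{proposition}

\section{Thin tails: proof of Theorem~\ref{thm:thres}}\label{sec:thres}

Take
\[
\eta:=\min\left\{\frac{\eps^2\gamma}{30},\frac{\eps}{48c_1^2}\right\},\qquad \rho:=\frac{\eps^2}{288c_1^3}.
\]
Since $\pc Q(c_2)\leq M$, part~(i) follows from Proposition~\ref{prop:sub} with $c=c_2$.

In part~(ii) we have $\pc<1$, so $\pc Q(c_2)=\vol(V\sm W(c_2))\geq M-\eta n$. Condition $A_2(\eps,c_1,c_2)$ gives $Q(c_1)\geq Q(c_2)-\eps n/4$. As $n\leq M$, we obtain
\[
pQ(c_1)\geq(1+\eps)(M-\eta n)-\eps n/4\geq(1+\eps/2)M.
\]
Also $\vol(W(c_2))\leq\eta n$, so Proposition~\ref{prop:super} applies with parameters $\eps/2$, $c_1$ and $c_2$.\qed

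\section{Heavy tails: proof of Theorem~\ref{thm:rob}}\label{sec:rob}

Let $K$ be given by Proposition~\ref{prop:heavy}. That proposition stays true when $K$ is increased, so we may assume $K\geq12\avd/p$. Let $c\geq c_0:=\lceil2\avd\rceil$, and put $C:=24Kc^2$ and $\rho:=1/C^2$.

If $A_1(K,c)$ or $A_1(K,C)$ fails, then Proposition~\ref{prop:heavy} gives the result. Otherwise $A_2(K,0,c)$ fails and $A_1(K,C)$ holds, so
\[
pQ(c)\geq \frac{pKn}{4}-M\geq 2M\qquad\text{and}\qquad \vol(W(C))\leq\frac{n}{24c^2}.
\]
By Proposition~\ref{prop:super} with $\eps=1$, we have $L_1>n/(72c^3)\geq\rho n$ with probability $1-o(1)$.\qed

\section{Proofs of Propositions~\ref{prop:sub} and~\ref{prop:super}}\label{sec:explo}

\subsection{Exploring the vertices of bounded degree}

Give each vertex $v$ a set of $d_v$ half-edges. A \emph{pairing} is a perfect matching of the $M$ half-edges, and it is \emph{simple} if the corresponding multigraph is simple. Each simple graph with degree sequence $\cD$ arises from $\prod_v d_v!$ pairings, so we may generate $G$ from a uniformly random simple pairing $\pi$. We write $\pi(h)$ for the partner of $h$, and call $h$ \emph{free} until its partner has been revealed.

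The exploration has parameters $c$, $C$ and $T$. First reveal every pair containing a half-edge at $W(C)$. Then, using only this information, declare some free half-edges \emph{active}. For $t=1,\dots,T$ do the following.
\begin{enumerate}[label=\arabic*.]
\item Let $h_t$ be the first active half-edge in some fixed order. If none is active, let $h_t$ be the first free half-edge.
\item Reveal $g_t:=\pi(h_t)$, and let $w_t$ be its vertex. Reveal also the indicator $I_t$ of this edge being open. From now on $h_t$ and $g_t$ are neither free nor active.
\item If $I_t=1$ and $d_{w_t}<c$, make all free half-edges at $w_t$ active.
\end{enumerate}
Let $X_t$ be the number of active half-edges after step $t$, and let $\cF_t$ be the history up to then. Let $R_t$ be the set of half-edges other than $h_t$ that are free at the start of step $t$. In both applications we shall have
\begin{equation}\label{eq:s}
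s:=2\vol(W(C))+2T\leq M/2,\qquad\text{so that}\qquad |R_t|\geq M-s\geq n/2.
\end{equation}
Given $\cF_{t-1}$, the pairing $\pi$ is uniform among the simple pairings containing the revealed pairs, and $I_t$ is independent of $g_t$ and has mean $p$.

\begin{lemma}\label{lem:uniform}
Given $\cF_{t-1}$, the law of $g_t$ is within total variation distance $4C^2/n$ of the uniform law on $R_t$.
\end{lemma}

\begin{proof}
Write $h:=h_t$ and $g':=\pi(h)$, and choose $g\in R_t$ uniformly and independently of $\pi$. Obtain $\pi'$ from $\pi$ by replacing the pairs $\{h,g'\},\{g,\pi(g)\}$ with $\{h,g\},\{g',\pi(g)\}$; if $g=g'$, let $\pi':=\pi$. Call $(\pi,g)$ \emph{good} if $\pi'$ is simple.

If $(\pi,g)$ is not good, then the vertices of $g$ and $h$ are equal or adjacent in $G$, or the same holds for the vertices of $\pi(g)$ and $g'$. All four half-edges are free, and free half-edges lie at vertices of degree less than $C$. Hence, for each $\pi$, at most $2C^2$ choices of $g$ are not good.

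The map $(\pi,g)\mapsto(\pi',g')$ is an involution of the set of good pairs, all of which are equally likely, and it exchanges $g$ with the partner of $h$. So $g$ and $g'$ have the same law conditional on $(\pi,g)$ being good. Their unconditional laws are therefore at distance at most $2C^2/|R_t|\leq4C^2/n$.
\end{proof}

Thus, in the conditional expectation of a bounded function of $(g_t,I_t)$, we may treat $g_t$ as uniform on $R_t$ at the cost of an error $o(1)$, uniformly over $t$ and the history.

\subsection{Proof of Proposition~\ref{prop:sub}}

Let $C:=c$, $W:=W(c)$, $\eta:=\eps^2\gamma/30$ and $T:=\lfloor\eps\gamma n/8\rfloor$. Then $s\leq\eps M/2$, so~\eqref{eq:s} holds. Fix a vertex $v$, and start by activating all free half-edges at $S:=W\cup N(W)\cup\{v\}$. Both $|W|$ and $|N(W)|$ are at most $\vol(W)\leq\eta n/c$, so
\[
|S|\leq2\eta n+1\qquad\text{and}\qquad X_0\leq\eta n+c.
\]

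Put $Y_t:=I_t(d_{w_t}-1)-1$. Then $|Y_t|\leq c$, and $X_t-X_{t-1}\leq Y_t$ whenever $X_{t-1}>0$. By Lemma~\ref{lem:uniform},
\[
\Exp[Y_t\mid\cF_{t-1}]\leq\frac{pQ(c)}{M-s}-1+o(1)\leq\frac{1-\eps}{1-\eps/2}-1+o(1)\leq-\frac\eps2+o(1).
\]
By Lemma~\ref{lem:azuma}, with probability at least $1-e^{-\Omega(n)}$ we have $Y_1+\dots+Y_T\leq-\eps T/3<-X_0$. Since $X_T\geq0$, this forces $X_t=0$ for some $t<T$. Let $\tau$ be the first such time, and let $S':=S\cup\{w_t:t\leq\tau,\ I_t=1\}$.

At time $\tau$ no half-edge at $S'$ is free, since it would be active. Moreover, every open edge revealed by then has both ends in $S'$. So $S'$ contains the component of $v$ in $G_p$, and $|S'|\leq|S|+T\leq\gamma n$. A union bound over $v$ finishes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:super}}

Let $\eta:=\eps/(24c^2)$ and $T:=\lfloor\eta n\rfloor$. Then $s\leq4\eta M$, so~\eqref{eq:s} holds. Start with no active half-edges. At any time, all active half-edges lie in a single component of $G_p$. Indeed, if half-edges at $w_t$ are activated, then either $h_t$ was active and its edge is open, or nothing was active before.

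Call a vertex \emph{fresh} at step $t$ if all its half-edges lie in $R_t$. At most $s$ vertices are not fresh. A fresh vertex is none of $w_1,\dots,w_{t-1}$, so it has no active half-edge. Hence
\[
X_t-X_{t-1}\geq I_t(d_{w_t}-1)\ind{w_t\text{ is fresh and }d_{w_t}<c}-1-\ind{g_t\text{ was active}}.
\]
The increments of $X_t$ lie in $[-2,c]$, and in particular $X_{t-1}\leq cs$. By Lemma~\ref{lem:uniform},
\[
\Exp[X_t-X_{t-1}\mid\cF_{t-1}]\geq\frac{p(Q(c)-c^2s)}{M}-1-\frac{cs}{M-s}-o(1)\geq\eps-\frac{3c^2s}{M}-o(1)\geq\frac\eps2-o(1).
\]
Lemma~\ref{lem:azuma}, applied to $X_{t-1}-X_t$, shows that $X_T>\eps\eta n/3$ with probability at least $1-e^{-\Omega(n)}$. Each vertex carries fewer than $c$ active half-edges, so then $L_1\geq X_T/c>\eps^2n/(72c^3)$.\qed

\section{Vertices of high degree: proof of Proposition~\ref{prop:heavy}}\label{sec:heavy}

\subsection{Open edges in different components}

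For $W\subseteq V$, let $Z(W)$ be the number of quadruples $(u,x,v,y)$ such that $u,v\in W$ and $ux,vy$ are edges of $G_p$ lying in different components. The following bound holds for every degree sequence.

\begin{lemma}\label{lem:pairs}
If $0<p\leq1/2$ and $W\subseteq V$, then
\[
\Exp[Z(W)]\leq\frac{(2|W|+4\Delta)M}{p}.
\]
\end{lemma}

\begin{proof}
Recall that a link is an edge of $G$ whose ends lie in different components of $G_p$. Condition on $G$, let $e$ be an edge, and let $q$ be the probability that no open path avoiding $e$ joins its ends. Then $e$ is a link with probability $(1-p)q$, and it is a bridge of $G_p$ with probability $pq$. So, for any non-negative weights on the edges, the expected weight of the links is at most $1/p$ times that of the bridges.

The bridges form a forest. A forest has at most $|W|$ edges inside $W$. It also satisfies $\sum_{ab}d_ad_b\leq\Delta M$, where the sum is over its edges: root each tree, and bound the term of the edge from $a$ to its parent by $\Delta d_a$. Writing $\ell$ for the number of links inside $W$, we conclude that
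\begin{equation}\label{eq:links}
\Exp[\ell]\leq\frac{|W|}{p}\qquad\text{and}\qquad\Exp\Bigl[\,\sum_{\text{links }ab}d_ad_b\Bigr]\leq\frac{\Delta M}{p}.
\end{equation}

Now consider a quadruple $(u,x,v,y)$ counted by $Z(W)$. Its four vertices are distinct. If the switch on it is not valid, then $uv$ or $xy$ is an edge of $G$, and this edge is a link. A given link $ab$ arises in this way from at most $4d_ad_b$ quadruples. By~\eqref{eq:links}, the invalid switches contribute at most $4\Delta M/p$ to $\Exp[Z(W)]$.

If the switch is valid, perform it, declare $uv$ and $xy$ closed, and keep the states of all other edges. For a fixed quadruple, this is an injective map on outcomes $(G,G_p)$, and it multiplies the probability of an outcome by $(1-p)^2/p^2\geq1$. No open edge has been added, so $uv$ is a link in the new outcome. Hence the valid switches contribute at most
\[
\sum_{u,v\in W}\ \sum_{x,y\in V}\Pro[uv\text{ is a link and }xy\in E(G)]=2M\,\Exp[\ell]\leq\frac{2|W|M}{p}.\qedhere
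\]
\end{proof}

\subsection{Edges to vertices of low degree}

To pass from edges to vertices, we show that many edges have exactly one end in $W(c)$. Call these edges \emph{crossing}.

\begin{lemma}\label{lem:cross}
Suppose that $M\leq\avd n$, $c\geq2\avd$ and $D:=\vol(W(c))\geq8c\Delta$. If $0<\kappa\leq1/(4\avd)$, then
\[
\Pro[G\text{ has at most }\kappa D\text{ crossing edges}]\leq\frac{16(\kappa D+2)^2}{nD}.
\]
\end{lemma}

\begin{proof}
Consider a graph with degree sequence $\cD$ and at most $\kappa D$ crossing edges. It has at least $D-\kappa D\geq D/2$ oriented edges $(u,x)$ inside $W(c)$. By~\eqref{eq:low}, it has at least $n/2-\kappa D\geq n/4$ oriented edges $(v,y)$ inside $V\sm W(c)$. Given $(v,y)$, at most $2c\Delta\leq D/4$ choices of $(u,x)$ have $u$ adjacent to $v$ or $x$ adjacent to $y$. So at least $nD/16$ of these quadruples $(u,x,v,y)$ give valid switches.

Each such switch produces a graph with at most $\kappa D+2$ crossing edges. That graph and its ordered pair $(uv,xy)$ of crossing edges determine the quadruple and the original graph. Hence no graph is produced more than $(\kappa D+2)^2$ times, and the bound follows by double counting.
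\end{proof}

\subsection{Proof of Proposition~\ref{prop:heavy}}

Since $L_1$ is stochastically increasing in $p$, we may assume $p\leq1/2$. Set
\[
\kappa:=\frac{\delta}{16\avd},\qquad K:=\left\lceil\frac{48\avd}{\delta p^3\kappa^2}\right\rceil,\qquad W:=W(c),\qquad D:=\vol(W).
\]
The failure of $A_1(K,c)$ means that $n/c<D/K$.

Suppose first that $\Delta>D/(8c)$. By~\eqref{eq:bin}, with probability $1-o(1)$ a vertex of degree $\Delta$ has more than $p\Delta/2>pKn/(16c^2)\geq n/c^2$ open edges, and we are done.

So let $\Delta\leq D/(8c)$. For large $n$ we have $\kappa D\geq2$, and the bound in Lemma~\ref{lem:cross} is then at most $64\kappa^2\avd\leq\delta/4$. Together with~\eqref{eq:bin}, this shows that the number $m$ of open crossing edges satisfies
\begin{equation}\label{eq:m}
\Pro[m<p\kappa D/2]\leq\delta/4+o(1)\leq\delta/2.
\end{equation}
Since $|W|\leq D/c$, Lemma~\ref{lem:pairs} gives $\Exp[Z(W)]\leq3\avd Dn/(cp)\leq3\avd D^2/(Kp)$. By Markov's inequality,
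\begin{equation}\label{eq:Z}
\Pro[Z(W)\geq(p\kappa D)^2/8]\leq\frac{24\avd}{Kp^3\kappa^2}\leq\frac\delta2.
\end{equation}

Now suppose that $L_1\leq n/c^2$ and $m\geq p\kappa D/2$. Every crossing edge has an end of degree less than $c$, so each component of $G_p$ contains at most $n/c<D/K\leq m/2$ crossing edges. Each open crossing edge therefore lies in a different component from at least $m/2$ others, and $Z(W)\geq m^2/2\geq(p\kappa D)^2/8$. By~\eqref{eq:m} and~\eqref{eq:Z}, we conclude that $\Pro[L_1\leq n/c^2]\leq\delta$.\qed

\section{Passing to the limit: proof of Theorem~\ref{thm:seq}}\label{sec:seq}

The ratio $Q(c)/\vol(V\sm W(c))$ is a weighted average of the numbers $d_v-1$ with $d_v<c$, and raising $c$ only adds larger terms. Hence $\nu(c,\cD_n)$ is non-decreasing in $c$, and $\nu_c\to d$ as $c\to\infty$.

For part~(i) we may assume $\eps<1$. Let $p\leq(1-\eps)/d$ and $\gamma\in(0,1)$. Choose $c$ such that $A_1(\eps^2\gamma/120,c)$ holds for large $n$. Since $Q(c)\leq\nu(c,\cD_n)M\leq(d+o(1))M$, we have $pQ(c)\leq(1-\eps/2)M$ for large $n$. Proposition~\ref{prop:sub} gives $\Pro[L_1>\gamma n]\to0$, as required.

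Next let $(1+\eps)/d\leq p\leq1$. Choose $c$, independently of $p$, such that $(1+\eps)\nu_c/d>1+\eps/2$ and $\vol(W(c))\leq\eps n/8$ for large $n$. Then $p\,\nu(c,\cD_n)>1+\eps/2$ for large $n$. In particular $\nu(c,\cD_n)>1$, so
\[
pQ(c)=p\,\nu(c,\cD_n)\vol(V\sm W(c))\geq(1+\eps/2)(1-\eps/8)M\geq(1+\eps/4)M.
\]
Now choose $C$ such that $\vol(W(C))\leq\eps n/(96c^2)$ for large $n$. Proposition~\ref{prop:super} gives the claim with $\rho:=(\eps/4)^2/(72c^3)$.

For part~(ii), take $K$ and $c_0$ from Theorem~\ref{thm:rob}. If $d=\infty$, choose $c\geq\max\{c_0,2\avd\}$ with $\nu_c>K$. By~\eqref{eq:low} we have $Q(c)\geq Kn/2$ for large $n$, so $A_2(K,0,c)$ fails. If $\fD$ robustly fails strong uniform integrability, choose a sufficiently large $c\geq c_0$ with $f(c)\geq K$; then $A_1(K,c)$ fails for large $n$. In both cases Theorem~\ref{thm:rob} completes the proof.\qed

\section{Concluding remarks}\label{sec:remarks}

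\begin{itemize}
\item[1)] Lemma~\ref{lem:pairs} accounts for the scale $n/c$ in condition $A_1$. If $D=\vol(W(c))$ and $\Delta=O(D/c)$, then, for fixed $p$ and $\avd$, there are order $D^2$ pairs of open edges at $W(c)$, and on average only $O(Dn/c)$ of these pairs are split between two components. The second number is a small fraction of the first once $D$ is a large multiple of $n/c$.

\item[2)] The constants are explicit: in Theorem~\ref{thm:rob} the proof gives $c_0=\lceil2\avd\rceil$, $K=O\bigl((\avd/(p\delta))^3\bigr)$ and $\rho=(24Kc^2)^{-2}$. We have not optimised them. Some dependence of $\rho$ on $\delta$ is necessary, as the example in~\cite{FJP} of a bounded clique with pendant vertices shows.
\end{itemize}

\end{document}
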